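# Meromorphic solutions of quasi-periodic linear ODEs, theta functions and Picard's theorem in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picard's theorem describes the meromorphic solutions of linear differential equations with elliptic coefficients. We extend it to coefficients that are arbitrary abelian functions restricted to a line. Such coefficients generally have no period. Nevertheless every meromorphic solution has an explicit expression in theta functions, with no assumption on its growth, on the singular points or on the other solutions. More generally, the monodromy and Stokes data generate the differential Galois group up to a commutative quotient. As a quantization-type consequence, an operator with a meromorphic eigenfunction for infinitely many eigenvalues is algebro-geometric. This extends the Gesztesy–Weikard characterization of elliptic finite-gap potentials to all abelian potentials.

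## 1. Introduction and main results

The distinguished solutions of a periodic equation

$$Lf:=f^{(n)}+a_{n-1}(z)f^{(n-1)}+\cdots+a_0(z)f=h(z)\tag{1.1}$$

can often be found in closed form. For second order equations with coefficients polynomial in $e^z$, Wittich [16] and Gundersen and Steinbart [7] determined the form of the *subnormal* solutions, those with $\log T(r,f)=o(r)$. Chiang and Yu [4] identified a class of them with degenerate Lommel functions, which exist only for quantized values of a parameter. For doubly periodic coefficients there is the following classical result (see [6]).

**Theorem A** (Picard). *Let the coefficients of $L$ be elliptic with a common period lattice. If $Lf=0$ has a non-zero meromorphic solution, then it has one of the form $c(z)e^{\mu z}\sigma(z+b)/\sigma(z)$ with $c$ elliptic.*

Indeed, the periods act by commuting operators on the space of meromorphic solutions. This argument is lost as soon as the coefficients involve two incommensurable lattices. It also fails for the general finite-gap potential, which is built from a theta function of several variables. In this paper we show that the conclusion survives.

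Let $X=\mathbf C^g/\Lambda$ be an abelian variety, $g\ge1$, and let $u\in\mathbf C^g$ be such that the line $\mathbf Cu$ is Zariski dense in $X$. Let $K$ be the field of meromorphic functions on $X$, with the derivation $\partial=\sum u_j\,\partial/\partial x_j$. We identify $a\in K$ with the function $a(zu)$ of one variable, and **assume throughout that the coefficients of $L$ lie in $K$**.

The density assumption costs nothing. Any finite collection of abelian functions restricted to lines lies in such a field: take a product of abelian varieties and pass to the Zariski closure of the line.

Fix a theta function $\Theta\not\equiv0$ of an ample line bundle on $X$. For $b\in\mathbf C^g$ and $\mu\in\mathbf C$ put

$$\Phi_{b,\mu}(z)=e^{\mu z}\frac{\Theta(zu+b)}{\Theta(zu)},\qquad \zeta_j(z)=\frac{\partial\log\Theta}{\partial x_j}(zu).$$

**Theorem 1.1.**

(a) *Let $h\in K$. Every solution of (1.1) that is meromorphic in $\mathbf C$ has the form*

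$$f(z)=\sum_{k=1}^m\Phi_{b_k,\mu_k}(z)\,P_k\big(z,\zeta_1(z),\dots,\zeta_g(z)\big),\tag{1.2}$$

*where the $P_k$ are polynomials with coefficients in $K$. In particular $T(r,f)=O(r^2)$, so $f$ is subnormal.*

(b) *If $Lf=0$ has a non-zero meromorphic solution, then it has a non-zero solution $c\,\Phi_{b,\mu}$ with $c\in K$.*

Since $\zeta_j'$ and $\Phi_{b,\mu}'/\Phi_{b,\mu}$ lie in $K$, every function (1.2) satisfies a linear equation over $K$. The description is therefore exact.

Our second result concerns all equations over $K$, whether or not they have meromorphic solutions. Let $E$ be the Picard–Vessiot field of $L$, generated over $K$ by the germs of solutions of $Lf=0$ at a regular point and their derivatives. Let $E_{\rm mer}$ be the subfield of germs that continue meromorphically to $\mathbf C$. Put

$$G=\operatorname{Gal}(E/K),\qquad H=\operatorname{Gal}(E/E_{\rm mer}).$$

Thus $H$ is the smallest closed subgroup containing the local Galois groups at the singular points in $\mathbf C$, transported along all paths. By the local theorems of Schlesinger and Ramis [13, Chapters 5 and 8], $H$ is generated as a closed group by the monodromy, the Stokes matrices and the exponential tori.

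**Theorem 1.2.** *The group $H$ contains the commutator subgroup $[G,G]$, and every element of $E_{\rm mer}$ is a quotient of two functions (1.2). In particular, if all singular points of $L$ in $\mathbf C$ are regular, then the Zariski closure of the monodromy group contains $[G,G]$.*

**Corollary 1.3.** *Every meromorphic solution of a Riccati equation with coefficients in $K$ is a quotient of two functions (1.2).*

The last main result decides which operators have infinitely many meromorphic eigenfunctions.

**Theorem 1.4.** *Let $n\ge2$ and $a_{n-1}=0$. The following are equivalent.*

1. *For infinitely many $\lambda\in\mathbf C$, the equation $Lf=\lambda f$ has a non-zero meromorphic solution.*
2. *For every $\lambda\in\mathbf C$, all solutions of $Lf=\lambda f$ are meromorphic.*
3. *$L$ commutes with a differential operator whose order is prime to $n$.*

**Remark 1.5.** For elliptic coefficients and $n=2$, the equivalence of (2) and (3) is the theorem of Gesztesy and Weikard [5]. Weikard [15] treated rational and simply periodic coefficients in any order.

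Chalykh, Etingof and Oblomkov [3] gave a Galois-theoretic proof, based on [2], which covers elliptic operators of any order. They also noted that it applies to regular holonomic systems on abelian varieties. There the solutions are defined on all of $\mathbf C^g$, so that $\Lambda$ again acts on them.

Krichever and Shiota [10] proved that abelian solutions of the KP equation, or of its auxiliary linear equation, are algebro-geometric. In the linear case they assume a solution that is already a theta quotient on $\mathbf C^g$. We assume only meromorphy on one line.

Our proof replaces the missing periods by a deformation of the line. The poles on any line parallel to $u$ can be enclosed in large contours that remain pole-free when the line is moved by a fixed small amount. This lets us carry meromorphic logarithmic derivatives to other lines, and Chow's theorem then makes their existence an algebraic condition.

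The local theory is given in §2 and the passage to $X$ in §3. Theorems 1.1 and 1.2 are proved in §4. Theorem 1.4, its non-homogeneous counterpart and examples follow in §5. The Appendix collects the standard facts that we use.

## 2. Families of parallel lines

Let $D\subset X$ be a hypersurface containing the poles of the $a_j$. We use the same letter for its preimage in $\mathbf C^g$. Translating $z$ preserves both $K$ and the class (1.2), so we may assume $0\notin D$. Every line $x+\mathbf Cu$ is Zariski dense, hence meets $D$ at a discrete set of parameter values.

For $x\notin D$ let $L_x$ be the operator with coefficients $a_j(x+zu)$. Let $f(z;x,v)$ be the solution of $L_xf=0$ with $(f,\dots,f^{(n-1)})(0)=v$. Write $\mathbf P=\mathbf P^{n-1}$. For a domain $\Omega\ni0$ put

$$\Pi_\Omega(x)=\{[v]\in\mathbf P: f'/f\text{ continues meromorphically to }\Omega\},\qquad \Pi(x)=\Pi_{\mathbf C}(x).$$

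The set $\Pi_\Omega(x)$ is algebraic, because it is the set of lines fixed by the Galois group of $L_x$ over the field of meromorphic functions in $\Omega$.

### 2.1. Pole-free contours

**Lemma 2.1.** *There is $\delta>0$ with the following property. For every $x_0\in\mathbf C^g$ the plane is exhausted by piecewise smooth Jordan domains $0\in\Omega_1\subset\Omega_2\subset\cdots$ such that $x+zu\notin D$ whenever $z\in\partial\Omega_k$ and $|x-x_0|\le\delta$.*

*Proof.* For each $p\in\mathbf C^g$ choose $R_p\in(1,2)$ and $\delta_p>0$ such that $x+zu\notin D$ when $|z|=R_p$ and $|x-p|\le2\delta_p$. Finitely many of the balls $|x-p|<\delta_p$ cover $X$. Let $\delta$ be the least of their radii.

Given $x_0$, every point of the $z$-plane is then the centre of a circle, of radius in $(1,2)$, on which $x+zu\notin D$ for all $|x-x_0|\le\delta$. Cover $\{|z|\le R\}$ by finitely many of the corresponding discs, with centres in that set. Perturb the radii slightly to put the circles in general position. The outer boundary of the union is a contour of the required kind. Now let $R\to\infty$ sufficiently fast. ∎

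Call $(B,\Omega)$ *admissible* if $B$ is an open ball of radius at most $\delta$ in a complex linear subspace of $\mathbf C^g$, $B\cap D=\emptyset$, and $\Omega$ is one of the domains attached by Lemma 2.1 to the centre of $B$.

For such a pair, the points $z\in\Omega$ with $x+zu\in D$ are the zeros of a Weierstrass polynomial $Q(x,z)$, monic in $z$ and holomorphic in $x\in B$. They avoid a fixed neighbourhood of $\partial\Omega$.

A subset of $B$ is *thin* if it has the form $\Delta\cup\Delta'$, where $\Delta$ is a proper analytic subset of $B$ and $\Delta'$ is a proper analytic subset of $B\setminus\Delta$. Analytic subsets are always understood to be closed.

### 2.2. Analytic dependence on the line

The difficulty in the next lemma is that poles collide as $x$ varies, and the local exponents may then become unbounded.

**Lemma 2.2.** *Let $(B,\Omega)$ be admissible. There are a normal irreducible finite branched covering $\hat B\to B$, $\hat x\mapsto x$, and finitely many functions $r=p(\hat x,z)/Q(x,z)^N$, with $p$ polynomial in $z$ and holomorphic in $\hat x$, that have the following properties.*

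(a) *The set $T_r$ of those $(\hat x,[v])$ for which*

$$\varphi(z)=f(z;x,v)\exp\Big(-\int_0^z r(\hat x,s)\,ds\Big)\tag{2.1}$$

*continues holomorphically to $\Omega$ is analytic in $\hat B\times\mathbf P$. On this set $\varphi$ is holomorphic in $(z,\hat x,v)$.*

(b) *The union $Z_\Omega$ of the images of the $T_r$ is analytic in $B\times\mathbf P$. Its fibres satisfy $Z_\Omega(x)\subset\Pi_\Omega(x)$, with equality outside a thin set.*

*Proof.* **Step 1: the principal parts.** Choose $N\ge1$ bounding the orders of the poles of the $a_j(x+zu)$ in $\Omega$ for $x\in B$. By the Riccati equation for $f'/f$, the poles of a meromorphic $f'/f$ also have order at most $N$.

Pass to a covering $\hat B$ on which the distinct roots $z_1,\dots,z_l$ of $Q$ are holomorphic functions. The Laurent coefficients of the $a_j(x+zu)$ at $z_i$ are meromorphic on $\hat B$. Apply §A.1 over the algebraic closure of the field of meromorphic functions on $\hat B$. At each $z_i$ there are at most $n$ exponents, and after enlarging $\hat B$ their coefficients are meromorphic on it.

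The assertion that these are the only exponents of pole order at most $N$ is a first-order statement about finitely many meromorphic functions. By quantifier elimination it remains true on specializing $\hat x$, provided that $x$ avoids a proper analytic subset $\Delta\subset B$. We include in $\Delta$ the branch locus, the collisions of the $z_i$ and the poles of the functions involved.

Choose one exponent at each $z_i$ and add them. This gives finitely many functions $r=p/Q^N$ that vanish at $z=\infty$. The coefficients of $p$ are meromorphic on $\hat B$ and holomorphic on the part $\hat B^\circ$ lying over $B\setminus\Delta$.

Let $\hat x\in\hat B^\circ$ and $[v]\in\Pi_\Omega(x)$. For one of these $r$, the only poles of $f'/f-r$ in $\Omega$ come from zeros of $f$ at regular points. Then (2.1) is holomorphic in $\Omega$. Conversely, if (2.1) is holomorphic, then $f'/f=r+\varphi'/\varphi$ is meromorphic.

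**Step 2: analyticity of $T_r$.** Work near a point where the coefficients of $p$ are holomorphic. Continue $\varphi$ along a fixed pole-free path in $\Omega$ from $0$ to $\partial\Omega$. It solves a linear equation of order $n$ with single-valued coefficients. Hence it extends holomorphically to $\Omega$ if and only if $(\varphi,\dots,\varphi^{(n-1)})$ is unchanged by a circuit of $\partial\Omega$ and

$$\int_{\partial\Omega}z^k\varphi(z)\,dz=0\qquad(k=0,1,2,\dots).$$

These conditions are holomorphic in $\hat x$ and linear in $v$. The extension is given by Cauchy's integral, so it depends holomorphically on the parameters.

By Remmert's theorem, the projection of $T_r$ to $\hat B^\circ$ is analytic. Discard those $r$ for which it is a proper subset, and let $\Delta'$ be the union of the images of these projections in $B\setminus\Delta$. It remains to show that for every retained $r$ the coefficients of $p$ are holomorphic on all of $\hat B$. Step 2 then applies everywhere, and (a) and (b) follow.

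**Step 3: boundedness.** Fix $x_1\in B$ and $[v_1]\in\mathbf P$. Choose a Jordan curve $\Gamma\subset\Omega$ close to $\partial\Omega$, enclosing the zeros of $Q$, on which a continuation of $f(z;x_1,v_1)$ has no zero. The same curve serves for nearby $(x,[v])$. Since $\mathbf P$ is compact, finitely many curves suffice: for all $x$ near $x_1$ and all $[v]\in\Pi_\Omega(x)$, we have $|f'/f|\le C$ on one of them.

Let $\hat x\in\hat B^\circ$ lie over such an $x$, and choose $(\hat x,[v])\in T_r$. Let $e(\hat x)$ be the sum of the residues of $r$ in $\Omega$, and let $c_1,\dots,c_\nu$ be the zeros of $\varphi$ inside the relevant curve $\Gamma$. Then

$$e(\hat x)+\nu=\frac1{2\pi i}\int_\Gamma\frac{f'}{f}\,dz=O(1).\tag{2.2}$$

Thus $|\operatorname{Im}e|\le C'$, and $1/(e-2iC')$ extends holomorphically across the points over $x_1$. It cannot vanish there, for then the open mapping theorem would make $\operatorname{Im}e$ unbounded. So $e$ is locally bounded, and by (2.2) so is $\nu$.

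For $z\in\partial\Omega$, the residue theorem gives

$$r(\hat x,z)+\sum_{k=1}^{\nu}\frac1{z-c_k}=\frac1{2\pi i}\int_\Gamma\frac{f'(s)}{f(s)}\frac{ds}{z-s}=O(1).$$

Hence $p=rQ^N$ is bounded on $\partial\Omega$. Its coefficients are locally bounded on the normal space $\hat B$, and are therefore holomorphic. ∎

## 3. From one line to the abelian variety

The following result is the main step of the paper.

**Proposition 3.1.** *The set of non-zero solutions $f$ of $Lf=0$ for which $f'/f$ is meromorphic in $\mathbf C$ is invariant under $G$.*

Put $\Pi_0=\Pi(0)$, which we may assume to be non-empty. Let

$$\mathcal S=\{x\in\mathbf C^g\setminus D:\ \Pi(x)\supset\gamma\Pi_0\text{ for some }\gamma\in GL_n(\mathbf C)\}.$$

This set is $\Lambda$-periodic. By analytic continuation in $z$ it contains $\mathbf Cu\setminus D$.

**Lemma 3.2.** *The set $\mathcal S$ is residual in $\mathbf C^g$.*

*Proof.* We first prove a dichotomy for a ball $B$ belonging to admissible pairs $(B,\Omega_k)$:

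(∗) *Either $\mathcal S\cap B$ lies in a thin set, or it is residual in $B$.*

Suppose that it lies in no thin set. For $\Omega=\Omega_k$ consider the analytic set

$$\Sigma=\{(x,[\gamma])\in B\times\mathbf P(\mathrm{Mat}_n):\ \gamma v=0\text{ or }[\gamma v]\in Z_\Omega(x),\text{ for each }[v]\in\Pi_0\}.$$

By Lemma 2.2, the projection of $\Sigma\setminus\{\det\gamma=0\}$ contains $\mathcal S\cap B$ up to a thin set. The map $\Sigma\to B$ is proper. Hence some irreducible component $\Sigma_1\not\subset\{\det\gamma=0\}$ projects onto $B$.

The fibres of $\Sigma_1$ have dimension at least $\dim\Sigma_1-\dim B$. Outside a meagre set, the fibres of $\Sigma_1\cap\{\det\gamma=0\}$ have smaller dimension. So for a residual set of $x$, every $\Pi_{\Omega_k}(x)$ contains a projective image of $\Pi_0$. The decreasing sequence of algebraic sets $\Pi_{\Omega_k}(x)$ stabilizes at $\Pi(x)$. This proves (∗).

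Next let $\mathfrak t\subset\mathbf C^g$ be a real subspace in which $\mathcal S\cap\mathfrak t$ is dense, and put $W=\mathfrak t+i\mathfrak t$. Take a small ball $B\subset W$ about $0$. A holomorphic function on a domain in $W$ that vanishes on an open piece of $\mathfrak t$ vanishes identically. Thin sets therefore meet $\mathfrak t$ in nowhere dense sets, and (∗) shows that $\mathcal S$ is residual in $B$. Now apply (∗) along chains of overlapping balls in the connected set $W\setminus D$. We find that $\mathcal S$ is residual in $W$.

Finally put $W_0=\mathbf Cu$. Given $W_j$, let $\mathfrak t_j$ be the Lie algebra of the closure of its image in $X$, and put $W_{j+1}=\mathfrak t_j+i\mathfrak t_j$. If $\mathcal S$ is residual in $W_j$, then by periodicity it is dense in $\mathfrak t_j$, hence residual in $W_{j+1}$. The increasing sequence $W_j$ stabilizes at a complex subspace with closed image in $X$. This image is an abelian subvariety containing the line, so it is $X$. ∎

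**Lemma 3.3.** *There is an algebraic subset $Z\subset X\times\mathbf P$ such that $Z(x)\subset\Pi(x)$ for all $x\notin D$, with equality for a residual set of $x$.*

*Proof.* Let $B\subset\mathbf C^g\setminus D$ be a ball of radius at most $\delta$. Let $Z_B$ be the union of those irreducible components of the analytic set $\bigcap_kZ_{\Omega_k}$ that project onto $B$. By Lemma 2.2, $Z_B(x)\subset\Pi(x)$, with equality on a residual set.

The part of $Z_B$ lying over any residual set is dense in $Z_B$. Hence $Z_B$ is the closure of $\{(x,q):x\in R,\ q\in\Pi(x)\}$ for every sufficiently small residual set $R\subset B$. By this description the sets $Z_B$ glue to an analytic subset $Z^\circ$ of $(X\setminus D)\times\mathbf P$. It also shows that $Z^\circ$ is preserved by continuation of solutions from $x$ to $x+tu$, since continuation is locally holomorphic in $x$ and carries $\Pi(x)$ onto $\Pi(x+tu)$.

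To extend $Z^\circ$ across a point $x_*\in D$, choose $t$ with $x_*-tu\notin D$. Take an admissible pair with $B$ centred at $x_*-tu$ and $t\in\Omega$. Let $T'_r$ be the preimage of $Z_B$ in $T_r$. Where $x+tu\notin D$, continuation sends $(\hat x,[v])\in T'_r$ to

$$\Big(x+tu,\ \big[\varphi:(\tfrac d{dz}+r)\varphi:\cdots:(\tfrac d{dz}+r)^{n-1}\varphi\big]_{z=t}\Big).$$

After multiplication by a power of $Q(x,t)$, these homogeneous coordinates are holomorphic. So the closure of the graph of this map is analytic in $T'_r\times\mathbf P$, and its projection to $(B+tu)\times\mathbf P$ is proper. The union of the images is an analytic set that agrees with $Z^\circ$ away from $D$.

Thus the closure $Z$ of $Z^\circ$ is analytic in $X\times\mathbf P$. By Chow's theorem it is algebraic. ∎

*Proof of Proposition 3.1.* The set of $x\in X$ for which $Z(x)$ contains a projective image of $\Pi_0$ is constructible. By Lemmas 3.2 and 3.3 it is residual, so it contains a non-empty affine Zariski open set $U$ disjoint from $D$. For all small $t\ne0$ we have $tu\in U$, and

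$$\gamma\Pi_0\subset Z(tu)\subset\Pi(tu)=\gamma'\Pi_0$$

for some $\gamma,\gamma'\in GL_n(\mathbf C)$. By the descending chain condition, an algebraic set cannot properly contain a projective image of itself. Hence $Z(tu)=\Pi(tu)$.

Over $U$ the set $Z$ is defined by homogeneous polynomials $F_i$ with coefficients in $K$. We have shown that $f'/f$ is meromorphic if and only if $F_i(f,f',\dots,f^{(n-1)})=0$ in $E$ for all $i$. These equations are preserved by $G$. ∎

## 4. Proofs of Theorems 1.1 and 1.2

**Lemma 4.1.** *The space $V$ of meromorphic solutions of $Lf=0$ is $G$-invariant. Hence it is the full solution space of a monic operator over $K$.*

*Proof.* Adjoining the constants to the solution space replaces $L$ by a left multiple and does not change $E$. So we may assume $L1=0$. Let $f\in V$ be non-constant and $\sigma\in G$. By Proposition 3.1, both $\sigma f$ and $\sigma f+1$ have meromorphic logarithmic derivatives. The quotient of these is $1+1/\sigma f$, so $\sigma f$ is meromorphic. The last assertion follows from §A.3. ∎

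Let $y'=A(x+zu)y$ be the companion system of $L_x$, and let $Y(z;x)$ be its fundamental matrix with $Y(0;x)=I$.

**Lemma 4.2.** *Suppose that all solutions of $Lf=0$ are meromorphic. After enlarging $D$, the matrix $Y(z;x)$ is meromorphic in $z\in\mathbf C$ for each $x\notin D$, and is jointly meromorphic in $(z,x)$ there.*

*Proof.* Solutions of $L_x$ also solve any left multiple, so we may again assume $L1=0$. Here $\Pi_0=\mathbf P$. By Lemmas 2.2 and 3.2, for each admissible pair with $B$ open in $\mathbf C^g$, one of the sets $T_r$ is the whole of $\hat B\times\mathbf P$.

Let $\varphi_1$ be the function (2.1) belonging to the constant solution $1$, so that $\varphi_1(0)=1$. Then $f=\varphi/\varphi_1$ is meromorphic on $\Omega\times\hat B$ and on each slice $\Omega\times\{\hat x\}$. Near $z=0$ it depends only on $(z,x)$, so it descends to $\Omega\times B$. ∎

*Proof of Theorem 1.1.* If $h\neq0$, apply $\partial-h'/h$ to make the equation homogeneous. By Lemma 4.1 we may assume that all solutions are meromorphic.

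**A homogeneous vector bundle.** By Lemma 4.2,

$$Y(s+t;x)=Y(t;x+su)\,Y(s;x).\tag{4.1}$$

The matrix $Y(t;x)$ is holomorphic and invertible where $x,\,x+tu\notin D$. The formula $Y(t;x)=Y(t-s;x+su)Y(-s;x+su)^{-1}$, with suitable $s$, shows that $Y(t;\cdot)$ is meromorphic on all of $X$.

The sets $X_t=\{x:x+tu\notin D\}$ cover $X$. Let $\mathcal E$ be the sheaf of meromorphic vectors generated over $X_t$ by the columns of $Y(t;x)^{-1}$. On $X_s\cap X_t$ the matrix $Y(t;x)Y(s;x)^{-1}=Y(t-s;x+su)$ is holomorphic and invertible. So $\mathcal E$ is a well-defined vector bundle on $X$.

By (4.1), multiplication by $Y(s;x)$ maps $\mathcal E$ isomorphically onto its pull-back under translation by $su$. Since the line is Zariski dense, §A.2 shows that $\mathcal E$ comes from a representation $\rho:\Lambda\to GL_n(\mathbf C)$. In other words, there is a meromorphic matrix $\Psi$ on $\mathbf C^g$, whose columns form a frame of $\mathcal E$ at every point, such that

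$$\Psi(x+\omega)=\Psi(x)\rho(\omega)\qquad(\omega\in\Lambda).$$

Differentiating (4.1) at $s=0$ gives

$$(\partial-A(x))\circ Y(t;x)^{-1}=Y(t;x)^{-1}\circ(\partial-A(x+tu)).$$

Thus $\partial-A$ preserves $\mathcal E$, and $C=\Psi^{-1}(A\Psi-\partial\Psi)$ is entire. The substitution $y=\Psi(zu)w$ turns our system into $w'=C(zu)w$.

**Part (a).** The matrix $C$ belongs to the algebra $\mathcal A$ of entire matrices with $M(x+\omega)=\rho(\omega)^{-1}M(x)\rho(\omega)$. This algebra is $H^0(X,\operatorname{End}\mathcal E)$, so it has finite dimension. The linear map $\mathcal DM=\partial M+MC$ preserves it, and $w^{(k)}(0)=(\mathcal D^kI)(0)\,w(0)$. Therefore

$$w(z)=(e^{z\mathcal D}I)(0)\,w(0),$$

whose entries are finite linear combinations of functions $z^ke^{\mu z}$.

It remains to describe $\Psi$. By §A.2, each character $\chi$ of $\Lambda$ is the multiplier of a function $F_\chi=e^{\ell(x)}\Theta(x+b)/\Theta(x)$ with $\ell$ linear. Moreover, the periods $\eta_k(\omega)$ of the $2g$ functions $\xi_k\in\{x_j,\ \partial\log\Theta/\partial x_j\}$ form a basis of $\operatorname{Hom}(\Lambda,\mathbf C)$.

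As $\Lambda$ is commutative, after a constant change of frame $\rho$ is a direct sum of blocks $\chi(\omega)\exp\sum_k\eta_k(\omega)N_k$, with commuting nilpotent $N_k$. The matrix

$$\Psi_1=\bigoplus_\chi F_\chi\exp\sum_k\xi_kN_k$$

transforms in the same way as $\Psi$. Hence $\Psi\Psi_1^{-1}$ has entries in $K$. Restricting to the line gives (1.2).

**Part (b).** Let $\chi$ be a character occurring in $\rho$. The entire vectors $w$ on $\mathbf C^g$ with $\rho(\omega)w(x+\omega)=\chi(\omega)w(x)$ are the sections of a vector bundle on $X$, so they form a finite-dimensional space. This space contains a constant eigenvector of $\rho$ and is preserved by $\partial-C$. Choose $w\neq0$ in it with $(\partial-C)w=-\mu w$.

Then $e^{\mu z}(\Psi w)(x+zu)$ solves the companion system for every $x\notin D$. Let $F$ be the first component of $\Psi w$. We obtain

$$F\not\equiv0,\qquad F(x+\omega)=\chi(\omega)F(x),\qquad \sum_{j=0}^na_j(\partial+\mu)^jF=0,\tag{4.2}$$

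where $a_n=1$. Since $F/F_\chi\in K$, this proves (b). ∎

*Proof of Theorem 1.2.* By Chevalley's theorem, $H$ is the stabilizer of a line $\mathbf Cf$ in a rational representation of $G$. By §A.3 we may take this representation to be the solution space, contained in $E$, of an operator over $K$. A line $\mathbf Cf_1$ in this space is $H$-invariant if and only if $f_1'/f_1\in E^H=E_{\rm mer}$.

Proposition 3.1 now shows that $H$ preserves $\sigma(\mathbf Cf)$ for every $\sigma\in G$. Thus $\sigma^{-1}H\sigma\subset H$, and $H$ is normal.

Consequently $E_{\rm mer}$ is the Picard–Vessiot field of an operator over $K$, with group $G/H$. All solutions of that operator are meromorphic, so they have the form (1.2). The functions (1.2) form a differential ring containing $K$, which gives the assertion about quotients.

It also follows that $E_{\rm mer}$ lies in a field $K(z,\zeta_1,\dots,\zeta_g,\Phi_1,\dots,\Phi_m)$. Differential automorphisms of this Picard–Vessiot extension add constants to $z$ and the $\zeta_j$, and multiply the $\Phi_k$ by constants. They commute, so $G/H$ is commutative. ∎

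*Proof of Corollary 1.3.* Let $w'=\alpha+\beta w+\gamma w^2$. If $\gamma=0$, apply Theorem 1.1. Otherwise $w=-f'/(\gamma f)$ locally, where $f$ solves a second order linear equation over $K$. Then $w\in E_{\rm mer}$ and Theorem 1.2 applies. ∎

## 5. Quantization-type results and examples

We need a bound on pole orders that does not depend on the eigenvalue. Let $\Gamma\subset X$ be a prime divisor with local equation $\tau$. Since $\Gamma$ contains no line $x+\mathbf Cu$, the function $\partial\tau$ is a unit at its generic point. Put

$$m_\Gamma=\min_j(\operatorname{ord}_\Gamma a_j-j)\le-n.$$

If $\operatorname{ord}_\Gamma F=s$, then $(\partial+\mu)^jF$ equals $s(s-1)\cdots(s-j+1)(\partial\tau/\tau)^jF$ up to terms of order greater than $s-j$. Hence there is a non-zero polynomial $I_\Gamma$ over $\mathbf C(\Gamma)$, independent of $\lambda$, $\mu$ and $F$, such that

$$\operatorname{ord}_\Gamma\Big(\sum_ja_j(\partial+\mu)^jF-\lambda F\Big)=s+m_\Gamma\quad\text{unless }I_\Gamma(s)=0.\tag{5.1}$$

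If $\Gamma\not\subset D$, then $m_\Gamma=-n$ and the roots of $I_\Gamma$ are $0,\dots,n-1$.

*Proof of Theorem 1.4.* The implication (2)⇒(1) is trivial, and (3)⇒(2) is known. Indeed, by [14, §§5–6] the singular points of $L$ are regular, and for large $|\lambda|$ the Baker function supplies $n$ independent meromorphic solutions. The monodromy matrices are entire in $\lambda$, so they are trivial for all $\lambda$.

We prove (1)⇒(3). Once Theorem 1.1 is available, the argument is in the spirit of [2, 3]. Take $D$ ample, and put

$$R(w)=\sum_{j=0}^na_j(\partial+w)^j1.$$

For each $\lambda$ in (1), apply (4.2) to the operator of the meromorphic solutions, which is a right factor of $L-\lambda$. We obtain $w=\mu+\partial F/F\in K$ with $R(w)=\lambda$.

By (5.1), $\operatorname{div}F\ge-ND$ with $N$ independent of $\lambda$. The polar divisor of $w$ is thus at most $D_F=\operatorname{div}F+(N+1)D$. Since $\operatorname{div}F$ is numerically trivial, $(N+2)D-D_F$ is ample, and so has a non-zero section. Therefore $w=s_1/s_0$, with $s_0,s_1$ in the fixed finite-dimensional space $H^0(X,\mathcal O((N+2)D))$.

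The triples $(s_0,s_1,\lambda)$ with $s_0\ne0$ and $R(s_1/s_0)=\lambda$ form a quasi-affine algebraic set on which $\lambda$ takes infinitely many values. It contains a curve on which $\lambda$ is non-constant. From now on regard $\lambda$ as a variable, and let $k$ be an algebraic closure of $\mathbf C(\lambda)$. The generic point of the curve gives a solution of $R(w)=\lambda$ in the compositum $Kk$, where $\partial$ vanishes on $k$.

Embed $Kk$ in the field of Puiseux series in $1/\lambda$ over $K$, and let $\deg$ denote the leading exponent of $\lambda$. The derivation does not raise $\deg$, and $R(w)-w^n$ has total degree less than $n$ in $w$ and its derivatives. So every solution begins with $\varepsilon\lambda^{1/n}$, where $\varepsilon^n=1$. Two solutions $w,\tilde w$ with the same $\varepsilon$ coincide, since otherwise $R(w)-R(\tilde w)$ would have the leading term of $nw^{n-1}(w-\tilde w)$.

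Thus $w$ has at most $n$ conjugates under $\operatorname{Gal}(k/\mathbf C(\lambda))$. It follows that $w\in Kk_0$ for a field $k_0\subset k$ of degree at most $n$ over $\mathbf C(\lambda)$. The elements $\psi_j=(\partial+w)^j1$ have degree $j/n$, so $\psi_0,\dots,\psi_{n-1}$ form a basis of $Kk_0$ over $K(\lambda)$.

If $c_i\in K$ are linearly independent over $\mathbf C$ and $\kappa_i\in k_0$, then $\deg\sum c_i\kappa_i=\max\deg\kappa_i$. So $k_0$ and $Kk_0$ have the same group of degrees, and there is $\kappa\in k_0$ with $\deg\kappa=1/n$.

Let $K[\partial]$ act on $Kk_0$ through $\partial\mapsto\partial+w$. Then $L\cdot1=\lambda$ and

$$\mathcal M:=K[\partial]\cdot1=\bigoplus_{j<n}K[\lambda]\psi_j .$$

The ideal $\{q\in K[\lambda]:q\kappa\mathcal M\subset\mathcal M\}$ is non-zero and stable under $\partial$. Its monic generator $q$ therefore lies in $\mathbf C[\lambda]$. Write $q\kappa=P\cdot1$ with $P\in K[\partial]$.

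For every non-zero operator $P_1$, the element $P_1\cdot1$ is non-zero and has degree $(\operatorname{ord}P_1)/n$. So $P$ has order $n\deg q+1$. Finally, $\lambda$ and $q\kappa$ are constants, so $(LP-PL)\cdot1=0$. Hence $LP=PL$. ∎

In [4], a non-homogeneous equation has subnormal solutions along an infinite discrete sequence of parameters. Nothing of this kind happens for abelian coefficients.

**Corollary 5.1.** *Let $L$ be as in Theorem 1.4, and let $h=c\,\Phi_{b,\mu}$ with $0\ne c\in K$. The set of $\lambda$ for which $Lf-\lambda f=h$ has a meromorphic solution is finite or has finite complement.*

*Proof.* Suppose first that the conditions of Theorem 1.4 fail. Exclude the finitely many $\lambda$ that have a meromorphic eigenfunction. A meromorphic solution $f$ is annihilated by $(\partial-h'/h)(L-\lambda)$. An element $\sigma$ of the Galois group of this operator satisfies $\sigma h=c_\sigma h$ with $c_\sigma$ constant. By Lemma 4.1, $\sigma f-c_\sigma f$ is a meromorphic solution of the homogeneous equation, so it vanishes. Hence $f/h\in K$.

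Apply (5.1) to the operator $h^{-1}Lh$. It shows that $f/h$ lies in a finite-dimensional subspace of $K$ independent of $\lambda$. Solvability is then a rank condition on matrices linear in $\lambda$, and so holds on a finite or cofinite set.

Suppose next that the conditions hold. Then a meromorphic solution exists if and only if one exists near every point. At a given point, which is at worst regular singular, this means that a finite linear system for the first Laurent coefficients is solvable. The entries are polynomial in $\lambda$, so the condition holds on a finite or cofinite set. By variation of parameters it is also the vanishing of residues that are entire in $\lambda$. The set is therefore finite or equal to $\mathbf C$, and so is any intersection of such sets. ∎

**Example 5.2** (Finite-gap potentials). Let $\Theta$ be the Riemann theta function of a hyperelliptic curve, and let $u$ be the suitably normalized tangent vector at a Weierstrass point. The operator $\partial^2+2\partial^2\log\Theta(x_0+zu)$ is finite-gap, and its Baker–Akhiezer functions are theta quotients as in Theorem 1.1(b). More generally, every rank one algebro-geometric operator with $a_{n-1}=0$ and a non-singular spectral curve has abelian coefficients [9]. Theorem 1.4 covers all of them.

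**Example 5.3** (Two lattices). Let $\wp_1,\wp_2$ have incommensurable lattices $\Lambda_1,\Lambda_2$, and consider

$$f''-\big(2\wp_1(z)+2\wp_2(z-c)\big)f=\lambda f.$$

The image of $\Lambda_1$ in $\mathbf C/\Lambda_2$ is infinite. So some $z_0\in\Lambda_1$ is neither a pole nor a critical point of $\wp_2(z-c)$. At $z_0$ the Frobenius expansion contains a logarithm, and condition (2) of Theorem 1.4 fails. Hence only finitely many $\lambda$ admit a non-zero meromorphic solution, although such a solution exists near each individual pole for every $\lambda$.

## 6. Concluding remarks

The compactness of $X$ cannot simply be dropped. If $z$ or $e^z$ is adjoined to $K$, then $J_0(z)$ or $J_0(e^z)$ is an entire solution of a linear equation and is not Liouvillian. This is why a growth condition is needed in [4, 7, 16], whereas none is needed here. We have not treated coefficients that mix abelian functions with exponentials. It is natural to ask whether the subnormal meromorphic solutions in that case admit a description like (1.2).

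## Appendix A. Preliminaries

**A.1. Exponents.** Let $L$ be a monic operator of order $n$ over $k((t))$, where $k$ is algebraically closed of characteristic zero. For $r\in t^{-1}k[t^{-1}]$ write

$$\sum_ja_j\Big(\frac d{dt}+r\Big)^j=\sum_{i\ge m}t^iI_i\Big(t\frac d{dt}\Big),\qquad I_m\neq0,$$

with polynomials $I_i$. Call $r$ an *exponent* if $I_m(0)=0$. There are at most $n$ exponents: up to a factor $t$, they are the unramified generalized exponents of [8] (see also [13, Chapter 3]).

If $f$ is a solution and $f'/f$ is a Laurent series, then its principal part is an exponent. If $r$ and the $a_j$ have pole orders at most $N\ge1$, then $-nN\le m\le-n$. So being an exponent is a Boolean combination of polynomial equations in the coefficients of $r$ and finitely many Laurent coefficients of the $a_j$.

**A.2. Abelian varieties.** For a vector bundle $\mathcal E$ on $X$, the translations that preserve its isomorphism class form a constructible subgroup of $X$, which is therefore Zariski closed. If this subgroup is $X$, then $\mathcal E$ is the flat bundle of a representation of $\Lambda$, by the theorems of Matsushima and Morimoto [11, 12].

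Every ample line bundle on $X$ has a non-zero section. Up to the exponential of a quadratic polynomial, which does not affect the class (1.2), $\Theta$ is a canonical theta function with a positive definite Hermitian form $\mathcal H$ [1]. Then $\Theta(x+b)/\Theta(x)$ has multiplier $e^{\pi\mathcal H(b,\omega)}$, and $\partial\log\Theta/\partial x_j$ has periods $\pi\mathcal H(e_j,\omega)$, where $e_j$ is the $j$-th coordinate vector. The forms $\mathcal H(b,\cdot)$ are all the antilinear forms on $\mathbf C^g$. Together with the linear forms they span $\operatorname{Hom}(\Lambda,\mathbf C)$. This gives the two facts used in §4.

**A.3. Differential Galois theory** [13, Chapters 1 and 2]. A finite-dimensional $G$-invariant complex subspace of $E$ is the solution space of a monic operator over $K$. Since $K$ contains non-constants, the cyclic vector lemma shows that every rational representation of $G$ is isomorphic to such a space. The fixed field of a closed normal subgroup is a Picard–Vessiot extension of $K$, whose group is the quotient.
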